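\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Y{{\rm Y}}
\def\cV{\mathcal{V}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\sB{\mathsf{B}}
\def\sK{\mathsf{K}}
\def\sO{\mathsf{O}}
\def\tv{\widetilde{v}}
\def\tr{\mathrm{tr}}
\def\wt{\mathrm{wt}}
\def\Sym{\mathrm{Sym}}
\newcommand{\bom}{{\boldsymbol{\omega}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}

\begin{document}

\title[Classification of traces on affine and cyclotomic Yokonuma--Hecke algebras]
{Classification of traces and Markov traces on\\ affine and cyclotomic Yokonuma--Hecke algebras}
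\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Markov traces on the affine and cyclotomic Yokonuma--Hecke algebras, which answers a question of Chlouveraki and Poulain d'Andecy. We work over any commutative ring, and the group algebra of the framings may be replaced by any symmetric algebra with free cocentre. We compute the weights for arbitrary parameters, and we identify the Markov traces that give link invariants. We then determine all traces, by giving a basis of the cocentre. Finally, when the deformation parameter is invertible, we show that the centre of the cyclotomic algebra consists of the symmetric polynomials in the framed Jucys--Murphy elements. This extends, with an elementary proof, the recent theorem of Hu, Mathas, Shi and Webster on Ariki--Koike algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

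A Markov trace is a trace on a tower of quotients of braid group algebras which is multiplied by a fixed scalar when a strand and a crossing are added. The first example is Ocneanu's trace on the Iwahori--Hecke algebras of type $A$ \cite{Jo}. In type $B$ there are many Markov traces, and Geck and Lambropoulou listed them all \cite{GeLa}. Families of Markov traces were later found by Lambropoulou on the Ariki--Koike and affine Hecke algebras \cite{La}, and by Juyumaya on the Yokonuma--Hecke algebras \cite{Ju}.

Chlouveraki and Poulain d'Andecy \cite{ChPo} brought these constructions together on the affine and cyclotomic Yokonuma--Hecke algebras $\Y(d,m,n)$. Their main theorem provides, for given parameters, a unique trace that satisfies the Markov condition and an additional multiplicativity rule. At the end of their Section 5 they ask for all traces that satisfy the Markov condition alone, and they note that this is open even for $d=1$ or $m=1$. With the condition imposed for both signs of the crossing, the case $m=1$ was settled by Jacon and Poulain d'Andecy \cite{JaPo}. In the affine case, Poulain d'Andecy \cite{Po} obtained a large family of such two-sided traces and left their classification open. For $d=1$ and $m=\infty$, the two-sided problem is the algebraic counterpart of the calculation of the skein module of the solid torus \cite{Tu,HoKi}.

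Dropping the Markov condition as well amounts to asking for the cocentre. Bases of the cocentre are due to Geck and Pfeiffer for finite Hecke algebras \cite{GePf}, to He and Nie for affine Hecke algebras \cite{HeNi}, and to Hu and Shi for Ariki--Koike algebras \cite{HuSh}; see \cite{ReSa} for degenerate affine wreath algebras. On a symmetric algebra, traces correspond to central elements. A long-standing conjecture said that the centre of the Ariki--Koike algebra consists of the symmetric polynomials in the Jucys--Murphy elements. Francis and Graham proved it for $m=1$ \cite{FrGr}, and Brundan proved its degenerate analogue \cite{Br}. Hu, Mathas, Shi and Webster \cite{HMSW} have now proved it over domains, using the cohomology of quiver varieties and Kirwan surjectivity.

In this paper we solve all three problems for the quantum wreath algebras $\Y_n$ of Rosso and Savage \cite{RoSa}, which are recalled in Section \ref{sec-def}. These depend on a symmetric algebra $A$ over a commutative ring, and the group algebra of $\Z/d\Z$ gives $\Y(d,m,n)$. Our only assumption on $A$ is that its cocentre is free. This holds for every finite group algebra, and for every $A$ over a field.

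In Section \ref{sec-gen}, we show that the cocentre of $\Y_n$ is spanned by ordered products of coloured cycles.

In Section \ref{sec-markov}, we prove that every Markov trace factors uniquely through a single trace with values in a polynomial ring (Theorem \ref{thm-markov}). This answers the question of \cite{ChPo}: a Markov trace on $\Y(d,m,n)$ is determined by its values on the ordered products of $n$ loop elements, and these values are arbitrary. For finite $m$, the Markov traces with a given parameter thus form a free module of rank $\binom{dm+n-1}{n}$. We also write the universal trace in terms of Jucys--Murphy elements, as Tolmachov and Zhylinskyi \cite{ToZh} do for classical Weyl groups. This gives the weights for all parameters, where \cite{ChPo} treats the parameters equal to zero.

In Section \ref{sec-inv}, we classify the two-sided Markov traces (Theorem \ref{thm-two}), completing \cite{JaPo,Po}. It follows that the affine E-condition of \cite{ChPo} is necessary as well as sufficient.

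Finally, in Section \ref{sec-centre}, we prove that the products of cycles form a basis of the cocentre, and that the centre in the cyclotomic case consists of the symmetric polynomials when the deformation parameter is invertible (Theorem \ref{thm-centre}). For $\Y(d,m,n)$ over $\C$, these statements can be reduced to \cite{HeNi,HuSh,HMSW} through the isomorphism theorem of \cite{JaPo,Po}. That reduction needs $A$ to be semisimple. It does not reach Yokonuma--Hecke algebras in characteristic dividing $d$, other modular group algebras, or zigzag algebras. Our proof uses only relative traces, and it is new already for Ariki--Koike algebras. The idea of working with quasi-symmetric functions comes from \cite{FrGr}, and the matching of exponents with coloured cycles is adapted from \cite{Br}.

\subsection*{Notation}
Throughout, $R$ is a non-zero commutative ring and $c\in R$. The cocentre of an $R$-algebra $B$ is $C(B):=B/[B,B]$, and its centre is $Z(B)$. A \emph{trace} on $B$ is a linear map vanishing on $[B,B]$. A product of submodules denotes the span of the products. As in \cite{ChPo}, $E_m$ stands for $\{0,\dots,m-1\}$ if $m<\infty$, and for $\Z$ if $m=\infty$.

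\section{Affine and cyclotomic quantum wreath algebras}\label{sec-def}

\subsection{Definitions}
Let $A\neq0$ be an $R$-algebra, free of finite rank, with a symmetrising form $\varepsilon:A\to R$. We assume that $C(A)$ is free. The letter $b$ runs over a basis of $A$, and $b^\vee$ is the dual basis, so that $\sum_b\varepsilon(b^\vee a)b=a$ for $a\in A$. The form $\varepsilon$ identifies $Z(A)$ with the dual of $C(A)$. Hence $Z(A)$ is free, and its formation commutes with base change.

For $y\in A[X^{\pm1}]$, let $y_i$ be the element of $A[X^{\pm1}]^{\otimes n}$ with $y$ in position $i$ and $1$ elsewhere. Set $\Delta_i:=\sum_bb_ib^\vee_{i+1}$. Then $a_i\Delta_i=\Delta_ia_{i+1}$ for $a\in A$.

For $m=\infty$, the algebra $\Y_n$ is generated by the algebra $A[X^{\pm1}]^{\otimes n}$ and by elements $g_1,\dots,g_{n-1}$, subject to the braid relations of type $A$ and to
\begin{equation}\label{def}
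g_i\mathbf{a}=s_i(\mathbf{a})g_i,\qquad g_i^2=1+c\Delta_ig_i,\qquad g_iX_ig_i=X_{i+1},\qquad g_iX_j=X_jg_i\quad(j\neq i,i+1).
\end{equation}
Here $\mathbf{a}\in A^{\otimes n}$, and $s_i$ exchanges the factors $i$ and $i+1$. We have $g_i^{-1}=g_i-c\Delta_i$.

For $1\leq m<\infty$, we fix a monic polynomial $f\in Z(A)[X]$ of degree $m$ whose constant term $\gamma$ is invertible. We then add the relation $f_1=0$, that is, $f$ vanishes in position $1$. In both cases $\Y_0:=R$.

\begin{exmp}\label{ex-Y}{\rm
Let $R$ be a $\C[q^{\pm1}]$-algebra, $A=R[t]/(t^d-1)$ and $c=(q-q^{-1})/d$, and let $\varepsilon$ be the coefficient of $t^0$. For finite $m$, take $f=(X-Q_1)\cdots(X-Q_m)$ with $Q_l\in R^\times$. Then $\Y_n=\Y(d,m,n)$. In \cite{ChPo}, $R$ is the ring of complex Laurent polynomials in $q$ and the $Q_l$. The choice $A=R$ gives the affine Hecke and Ariki--Koike algebras.
\hfill$\triangle$}\end{exmp}

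Let $\Sym_n$ be the image in $\Y_n$ of the $\mathfrak{S}_n$-invariants of $Z(A)[X]^{\otimes n}$. We take the following results from \cite[Sections 3 and 4]{RoSa}, in particular from Theorems 4.10 and 4.16 there.

\begin{thm}[Rosso--Savage]\label{thm-RS}\
\begin{enumerate}[(a)]
\item The elements $X_1^{e_1}\cdots X_n^{e_n}\mathbf{a}\,g_w$, with $e_i\in E_m$, $w\in\mathfrak{S}_n$ and $\mathbf{a}$ in a basis of $A^{\otimes n}$, form a basis of $\Y_n$. Here $g_w$ is the product of the $g_i$ along a reduced expression of $w$.
\item The elements of $\Sym_n$ are central in $\Y_n$.
\item Let $m<\infty$. Let $\tau_n$ send the basis element in (a) to $\varepsilon^{\otimes n}(\mathbf{a})$ if $w=1$ and all $e_i=0$, and to $0$ otherwise. Then $\tau_n$ is a symmetrising form on $\Y_n$.
\end{enumerate}
\end{thm}

Thus $\Y_{n-1}\subset\Y_n$. Note that $\Y_p$ commutes with $g_i$ and with $y_i$ for $i>p$.

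\subsection{Loop elements}
For $v\in\Y_1$, we define
\[\tv_n:=g_{n-1}^{-1}\cdots g_1^{-1}\,v\,g_1\cdots g_{n-1}\in\Y_n.\]
The map $v\mapsto\tv_n$ is an algebra homomorphism, and $\widetilde a_n=a_n$ for $a\in A$. We set $I_1:=0$ and $I_n:=\Y_{n-1}g_{n-1}\Y_{n-1}$ for $n\geq2$. When $n\geq2$ is understood, we write $g:=g_{n-1}$ and $\Delta:=\Delta_{n-1}$.

\begin{lem}\label{lem-I}
Let $u\in\Y_{n-1}$ and $v\in\Y_1$.
\begin{enumerate}[(a)]
\item For $n\geq2$, we have $g^{-1}ug\equiv gug\equiv gug^{-1}$ modulo $I_n$, and $g^{-1}I_{n-1}\,g\subset I_n$.
\item We have $[u,\tv_n]\in I_n$.
\item We have $\Y_n=I_n+\sum_{v\in\Y_1}\Y_{n-1}\tv_n$.
\end{enumerate}
\end{lem}
\begin{proof}
There is nothing to prove for $n=1$, so let $n\geq2$.

(a) Since $a_ng=ga_{n-1}$ and $ga_n=a_{n-1}g$, the $\Y_{n-1}$-bimodule $I_n$ is stable under multiplication by $a_n$ on either side. So it contains $\Delta ug$ and $gu\Delta$, which gives the congruences. The inclusion follows from $g^{-1}g_{n-2}\,g=g_{n-2}\,g\,g_{n-2}^{-1}$.

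(b) The elements $u$ with $[u,\tv_n]\in I_n$ form a subalgebra of $\Y_{n-1}$ closed under inverses. The elements of $A^{\otimes(n-1)}$ and $g_1,\dots,g_{n-2}$ commute with $\tv_n$, because conjugation by $g_1\cdots g_{n-1}$ raises their indices by one. It remains to treat $u=X_1$. For $n=2$, we have $X_1g=g^{-1}X_2$ and $gX_1=X_2g^{-1}$, whence
\[[X_1,gvg]=g^{-1}X_2v\,(g^{-1}+c\Delta)-(g^{-1}+c\Delta)\,vX_2g^{-1}=c\,(X_1gv\Delta-\Delta vgX_1)\in I_2.\]
By (a), $[X_1,\tv_2]\in I_2$. Conjugating by $g_2,\dots,g_{n-1}$ in turn and using (a) gives the general case.

(c) Call the right-hand side $\Y'$. It contains $1$. By (b), it is a $\Y_{n-1}$-bimodule, equal to $I_n+\sum_v\tv_n\Y_{n-1}$. It is stable under left multiplication by $a_n$. We have $g\tv_n=\tv_{n-1}g\in I_n$. By (a) and induction on $n$,
\[g\,\Y_{n-1}\,g\subset I_n+g^{-1}\Bigl(I_{n-1}+\sum_v\Y_{n-2}\tv_{n-1}\Bigr)g\subset\Y'.\]
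Hence $g\Y'\subset\Y'$. As $\Y_{n-1}$, $g$ and the $a_n$ generate $\Y_n$, we get $\Y'=\Y_n$.
\end{proof}

We next compare the loop elements with the Jucys--Murphy elements $X_n$. Let $a\in A$, $k\geq0$ and $n\geq2$. From $gX_n=X_{n-1}g+c\Delta X_n$ we obtain, by induction on $k$,
\begin{equation}\label{R1}
g\,(aX^k)_n=(aX^k)_{n-1}\,g+c\sum_{j=1}^k\sum_b(bX^{k-j})_{n-1}(b^\vee aX^j)_n.
\end{equation}
Multiplying on the left by $g^{-1}$ and using $g^{-1}X_n=X_{n-1}g$ gives
\begin{equation}\label{R2}
(aX^k)_n=g^{-1}(aX^k)_{n-1}\,g+c\sum_{j=1}^k\sum_bX_{n-1}\,g\,(b^\vee aX^{j-1})_n(bX^{k-j})_{n-1}.
\end{equation}
We define the $\Y_{n-1}$-bimodules $J_n^k:=I_n+\sum_{1\leq j\leq k}\Y_{n-1}(AX^j)_n$. In particular, $J_n^k=I_n$ for $k\leq0$.

\begin{lem}\label{lem-J}
For $k\geq0$, we have $g\,(aX^k)_n\in J_n^k$ (if $n\geq2$) and $(aX^k)_n-\widetilde{(aX^k)}_n\in J_n^{k-1}$. Moreover,
$J_n^k=I_n+\sum_{1\leq j\leq k}\Y_{n-1}\widetilde{(AX^j)}_n$.
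\end{lem}
\begin{proof}
The first claim is (\ref{R1}). With (\ref{R2}), it gives $(aX^k)_n\equiv g^{-1}(aX^k)_{n-1}g$ modulo $J_n^{k-1}$. This and Lemma \ref{lem-I}(a) show that $g^{-1}J_{n-1}^k\,g\subset J_n^k$ for all $k$. The second claim follows by induction on $n$, and the third by induction on $k$.
\end{proof}

\section{Generating sets for the cocentre}\label{sec-gen}

\subsection{Coloured cycles}
Set $V:=C(\Y_1)=\bigoplus_{e\in E_m}C(A)X^e$. We fix a set $\cV\subset\Y_1$ of \emph{colours}, whose classes form a basis of $V$. We call $\cV$ \emph{standard} if it consists of the $\beta X^e$, where $e\in E_m$ and $\beta$ runs over lifts to $A$ of a basis of $C(A)$. For $m=\infty$, we only use standard sets.

A \emph{type} is a pair $\omega=(k,v)$ with $k\geq1$ and $v\in\cV$, and $k$ is its \emph{length}. We fix a total order on the types such that shorter types are smaller, and such that each type is below only finitely many types of the same length. For $p\geq0$, we set
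\[T_p(\omega):=\tv_{p+1}\,g_{p+1}\cdots g_{p+k-1}\in\Y_{p+k}.\]
Let $\Omega_n$ be the set of sequences $\bom=(\omega_1\leq\dots\leq\omega_r)$ of types whose lengths $k_1,\dots,k_r$ have sum $n$. We set
\[T_\bom:=T_0(\omega_1)\,T_{k_1}(\omega_2)\cdots T_{n-k_r}(\omega_r)\in\Y_n.\]
If $\cV$ is standard, we define $T'_p(\omega)$ and $T'_\bom$ in the same way, with $(\beta X^e)_{p+1}$ in place of $\tv_{p+1}$ for $v=\beta X^e$. Products of this shape, with other crossings, appear in \cite{GeLa,HuSh}.

\subsection{Reordering the cycles}

\begin{prop}\label{prop-gen}\
\begin{enumerate}[(a)]
\item The elements $T_\bom$, $\bom\in\Omega_n$, span $C(\Y_n)$.
\item Let $m<\infty$ and let $\cV$ be standard. Assume that $(k,\beta'X^{e'})>(k,\beta X^e)$ whenever $1\leq e'<e$. Then the elements $T'_\bom$, $\bom\in\Omega_n$, span $C(\Y_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
We write $\sim$ for congruence modulo $[\Y_n,\Y_n]$. Consider the filtration $\Y_n=W_1\supset\dots\supset W_{n+1}$, where
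\[W_k:=[\Y_n,\Y_n]+\Y_{n-k+1}\,g_{n-k+1}\cdots g_{n-1}\quad(1\leq k\leq n),\qquad W_{n+1}:=[\Y_n,\Y_n].\]
Fix $k\leq n$, and put $p:=n-k$ and $\kappa:=g_{p+1}\cdots g_{n-1}$. The element $\kappa$ commutes with $\Y_p$. If $p\geq1$ and $u,u'\in\Y_p$, we therefore have $ug_pu'\kappa\sim u'ug_p\kappa$. Thus
\begin{equation}\label{Ikappa}
I_{p+1}\,\kappa\subset W_{k+1}.
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{The quotient $W_k/W_{k+1}$ is spanned by the classes of the $u\,\tv_{p+1}\kappa$, with $u\in\Y_p$ and $v\in\Y_1$. Such a class depends only on the images of $u$ in $C(\Y_p)$ and of $v$ in $V$.}

The first assertion follows from Lemma \ref{lem-I}(c) and (\ref{Ikappa}). By Lemma \ref{lem-I}(b) and (\ref{Ikappa}), we have, modulo $W_{k+1}$,
\[uu'\tv_{p+1}\kappa\equiv u\tv_{p+1}\kappa u'\sim u'u\tv_{p+1}\kappa.\]
Next, $[\Y_1,\Y_1]$ is spanned by the elements $(aa'-a'a)X^e$. Put $h:=u\,\widetilde{(aX^e)}_{p+1}$. For $p+1<i\leq n$, the element $a'_i$ commutes with $h$, and $a'_i\kappa=\kappa a'_{i-1}$. Hence $h\kappa a'_i\sim h\kappa a'_{i-1}$, and
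\[ha'_{p+1}\kappa=h\kappa a'_n\sim\dots\sim h\kappa a'_{p+1}\sim a'_{p+1}h\kappa.\]
The two ends of this chain correspond to $v=aa'X^e$ and to $v=a'aX^e$. This proves Step 1.

\smallskip
For a type $\omega$, we now set
\[U_\omega(n):=[\Y_n,\Y_n]+\sum_{\omega'=(k',v')>\omega,\ k'\leq n}\Y_{n-k'}\,T_{n-k'}(\omega').\]
By Step 1, $U_\omega(n)$ contains $W_{k+1}$ if $\omega$ has length $k$. Also by Step 1, the same sum taken over all types of length at most $n$ is $\Y_n$.

\smallskip
\noindent\textbf{Step 2.} \emph{If $\omega=(k,v)$, then $U_\omega(p)\,T_p(\omega)\subset U_\omega(n)$.}

Step 1 takes care of $[\Y_p,\Y_p]$. So consider $h=u\,T_{p'}(\omega')\,T_p(\omega)$, with $\omega'=(k',v')>\omega$, $p'=p-k'$ and $u\in\Y_{p'}$. The positive braid that exchanges the last two blocks of strands is
\[\sigma=(g_{p'+k}\cdots g_{n-1})\cdots(g_{p'+2}\cdots g_{p+1})(g_{p'+1}\cdots g_p)
=(g_{p'+k}\cdots g_{p'+1})(g_{p'+k+1}\cdots g_{p'+2})\cdots(g_{n-1}\cdots g_p),\]
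where the indices increase within the brackets of the first expression and decrease within those of the second. Conjugation by $\sigma$ fixes $u$. It sends $g_{p+i}$ to $g_{p'+i}$ for $0<i<k$, and $g_{p'+i}$ to $g_{p'+k+i}$ for $0<i<k'$. The first expression gives $\sigma\tv_{p+1}\sigma^{-1}=\tv_{p'+1}$. The second gives
\[y:=\sigma\,\tv'_{p'+1}\,\sigma^{-1}=g_{p'+k}\cdots g_{p'+1}\,\tv'_{p'+1}\,g_{p'+1}^{-1}\cdots g_{p'+k}^{-1}\in\Y_{p'+k+1}.\]
Since $T_{p'}(\omega)\in\Y_{p'+k}$ and $p'+k=n-k'$, we obtain
\[h\sim\sigma h\sigma^{-1}=u\,y\,T_{p'}(\omega)\,g_{n-k'+1}\cdots g_{n-1}\in W_{k'}.\]
This suffices if $k'>k$. If $k'=k$, then $y\equiv\tv'_{p+1}$ modulo $I_{p+1}$ by Lemma \ref{lem-I}(a). By Lemma \ref{lem-I}(b) and (\ref{Ikappa}), $h$ is then congruent modulo $W_{k+1}$ to $u\,T_{p'}(\omega)\,T_p(\omega')\in U_\omega(n)$.

\smallskip
\noindent\textbf{Step 3.} We prove (a) by induction on $n$. For fixed $n$, we show by descending induction on $\omega=(k,v)$ that $\Y_pT_p(\omega)$ lies in the span of the commutators and the $T_\bom$. This is legitimate because only finitely many types of length at most $n$ lie above $\omega$. We may thus work modulo $U_\omega(n)$.

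By Step 1 and the induction on $n$, it suffices to consider $T_{\bom'}T_p(\omega)$ with $\bom'\in\Omega_p$. If the last entry of $\bom'$ is greater than $\omega$, then $T_{\bom'}\in U_\omega(p)$, and Step 2 applies. Otherwise $(\bom',\omega)\in\Omega_n$, and the product is one of the $T_\bom$.

For (b), let $\omega=(k,\beta X^e)$ and $u\in\Y_p$. By Lemma \ref{lem-J}, (\ref{Ikappa}), Step 1 and the assumption on the order,
\[u\,T'_p(\omega)-u\,T_p(\omega)\in J_{p+1}^{e-1}\kappa\subset U_\omega(n).\]
The same statement in $\Y_p$ shows that $T'_{\bom'}\in U_\omega(p)$ if the last entry of $\bom'$ is greater than $\omega$. The induction above therefore applies with $T'_{\bom'}$ in place of $T_{\bom'}$.
\end{proof}

\section{Markov traces on $\Y_n$}\label{sec-markov}

We fix $z\in R$. We first study the relative traces attached to the forms $\tau_n$. We use them to build a Markov trace with polynomial values, and we then show that all Markov traces come from this one.

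\subsection{Relative traces with zero parameters}
In this subsection $m<\infty$, and $\tau_0:=\mathrm{id}_R$. Since $\tau_{n-1}$ is non-degenerate, there is a unique linear map $\tr_n:\Y_n\to\Y_{n-1}$ such that
\[\tau_{n-1}\bigl(u\,\tr_n(h)\bigr)=\tau_n(uh)\qquad\text{for }u\in\Y_{n-1},\ h\in\Y_n.\]
As both forms are traces, $\tr_n$ is a map of $\Y_{n-1}$-bimodules. We have $\tr_1=\tau_1$, and
\begin{equation}\label{tau1}
\tau_1(a)=\varepsilon(a),\qquad\tau_1(aX^k)=0\quad(0<k<m),\qquad\tau_1(aX^m)=-\varepsilon(a\gamma).
\end{equation}

\begin{lem}\label{lem-tr}\
\begin{enumerate}[(a)]
\item The map $\tr_n$ vanishes on $J_n^{m-1}$.
\item We have $\tr_n(\tv_n)=\tau_1(v)$ for $v\in\Y_1$, and $\tr_n\bigl((aX^k)_n\bigr)=\tau_1(aX^k)$ for $0\leq k\leq m$.
\item We have $\tr_n(g^{-1}ug)=\tr_{n-1}(u)$ for $n\geq2$ and $u\in\Y_{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiply a basis element of $\Y_{n-1}$ on the right by $g$, or by $(aX^k)_n$ with $0\leq k<m$, and apply the definition of $\tau_n$. This shows that $\tr_n(g)=0$ and $\tr_n((aX^k)_n)=\delta_{k,0}\,\varepsilon(a)$, whence (a). By Lemma \ref{lem-J}, $\tr_n$ then takes the same value on $(aX^k)_n$ and on $\widetilde{(aX^k)}_n$ for $0\leq k\leq m$. The cases $k<m$ give the first formula of (b), and the second follows. For (c), Lemma \ref{lem-I}(c) leaves two cases. If $u\in I_{n-1}$, both sides vanish. If $u=u'\tv_{n-1}$ with $u'\in\Y_{n-2}$, both sides equal $\tau_1(v)u'$.
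\end{proof}

\subsection{The universal Markov trace}
Let $m$ be arbitrary again. Let $P$ be the polynomial ring $\bigoplus_{k\geq 0}S^k(V)$, and let $x:\Y_1\to V\subset P$ be the natural map. The variables of $P$ are the $x(v)$ with $v\in\cV$.

\begin{prop}\label{prop-theta}
There is a unique family of traces $\Theta_n:\Y_n\to P$, $n\geq0$, such that $\Theta_0(1)=1$ and, for $u\in\Y_{n-1}$ and $v\in\Y_1$,
\begin{equation}\label{rules}
\Theta_n(ug_{n-1})=z\,\Theta_{n-1}(u)\quad(n\geq2),\qquad\Theta_n(u\tv_n)=x(v)\,\Theta_{n-1}(u)\quad(n\geq1).
\end{equation}
Suppose that $m<\infty$ and that $c$ is invertible. Let $\psi\in P\otimes A[X]$ be the polynomial of degree less than $m$ with $\tau_1(v\psi)=x(v)$ for all $v\in\Y_1$. Then
\begin{equation}\label{JM}
\Theta_n(h)=\tau_n(h\,\varphi_1\varphi_2\cdots\varphi_n),\qquad\text{where }\varphi:=\psi-c^{-1}z\gamma^{-1}f.
\end{equation}
\end{prop}
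\begin{proof}
The conditions force $\Theta_n(ugu')=z\,\Theta_{n-1}(u'u)$. So Lemma \ref{lem-I}(c) and (\ref{rules}) compute $\Theta_n$ from $\Theta_{n-1}$, which gives uniqueness.

Suppose first that $m<\infty$ and $c\in R^\times$, and extend scalars to $P$. Since $x$ is a trace, $\psi$ is central in $P\otimes\Y_1$. Thus $\varphi=\sum_{k=0}^m\varphi^{(k)}X^k$ has central coefficients, and (\ref{JM}) defines a trace by Theorem \ref{thm-RS}(b). To obtain (\ref{rules}), it suffices to show that
\[\tr_n(g\varphi_n)=z\qquad\text{and}\qquad\tr_n(\tv_n\varphi_n)=x(v).\]
Expand $g\varphi_n$ by (\ref{R1}). By Lemma \ref{lem-tr} and (\ref{tau1}), only the terms with $j=k=m$ survive under $\tr_n$. Hence
\[\tr_n(g\varphi_n)=-c\sum_b\varepsilon(b^\vee\varphi^{(m)}\gamma)\,b_{n-1}=-c\,(\varphi^{(m)}\gamma)_{n-1}=z.\]
Now insert the same expansion into $\tv_n\varphi_n=g^{-1}\tv_{n-1}\,g\varphi_n$. We get $g^{-1}\tv_{n-1}\varphi_{n-1}g$ plus terms of the form
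\[g^{-1}(aX^j)_n\,u=X_{n-1}\,g\,(aX^{j-1})_n\,u,\qquad1\leq j\leq m,\ u\in\Y_{n-1}.\]
These lie in $J_n^{m-1}$ by Lemma \ref{lem-J}. So $\tr_n(\tv_n\varphi_n)=\tr_{n-1}(\tv_{n-1}\varphi_{n-1})=\dots=\tau_1(v\psi)=x(v)$.

For $m<\infty$ and arbitrary $c$, replace $c$ by an indeterminate $\mathbf{c}$ and apply the above over $R[\mathbf{c}^{\pm1}]$. The recursive computation shows that $\Theta_n$ maps the algebra defined over $R[\mathbf{c}]$ into $P[\mathbf{c}]$. We then specialise $\mathbf{c}$ to $c$.

Finally let $m=\infty$. For $l\geq0$, take the cyclotomic quotient with $f=X^{2l+1}-1$. It has its own ring $P^{(l)}$ and traces $\Theta^{(l)}_n$, and there is a natural map $P\to P^{(l)}$. A non-zero element of $P$ has non-zero image for large $l$. Let $h\in\Y_n$. Carrying out the recursive computation in the affine algebras yields an element of $P$ whose image is $\Theta_n^{(l)}(h)$ for every $l$. This element is unique, and we call it $\Theta_n(h)$. Linearity, the trace property and (\ref{rules}) hold because they hold in every $P^{(l)}$.
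\end{proof}

\begin{rem}\label{rem-CP}{\rm
For $\Y(d,m,n)$, the trace of \cite[Section 5]{ChPo} is $\Theta_n$ followed by the evaluation $x(X^at^s)\mapsto x_{a,s}$, where $x_{0,0}=1$. In that case the existence of $\Theta_n$ also follows from the relative traces constructed there. For invertible $c$, closures of strands for general $A$ are studied diagrammatically in \cite{BSW}.
\hfill$\triangle$}\end{rem}

\subsection{Classification of the Markov traces}

\begin{defn}{\rm
Let $M$ be an $R$-module and $N\in\Z_{>0}\cup\{\infty\}$. A \emph{Markov trace of height $N$} is a family of traces $\rho_n:\Y_n\to M$, indexed by the integers $1\leq n\leq N$, such that $\rho_n(ug_{n-1})=z\,\rho_{n-1}(u)$ for $n\geq2$ and $u\in\Y_{n-1}$.
}\end{defn}

Let $P_{[1,N]}$ be the span of the non-constant monomials of degree at most $N$. The recursive computation shows that $\Theta_n(\Y_n)\subset P_{[1,n]}$ for $n\geq1$.

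\begin{thm}\label{thm-markov}
The map $L\mapsto(L\circ\Theta_n)_n$ is a bijection from $\mathrm{Hom}_R(P_{[1,N]},M)$ onto the set of Markov traces of height $N$ with values in $M$.
\end{thm}
\begin{proof}
Call $\bom\in\Omega_n$ \emph{short} if all its entries have length $1$. If these entries have colours $v^{(1)},\dots,v^{(n)}$, then
\[T_\bom=\tv^{(1)}_1\cdots\tv^{(n)}_n\qquad\text{and}\qquad\Theta_n(T_\bom)=x(v^{(1)})\cdots x(v^{(n)}).\]
Each monomial of degree $n$ arises exactly once in this way. Given a Markov trace $(\rho_n)$, there is thus a unique $L$ such that the maps $\rho'_n:=\rho_n-L\circ\Theta_n$ vanish on $T_\bom$ for all short $\bom$.

The family $(\rho'_n)$ is again a Markov trace, and we show by induction that $\rho'_n=0$. If $\bom\in\Omega_n$ is not short, its last entry has length at least $2$. Then $T_\bom=ug_{n-1}$ with $u\in\Y_{n-1}$, and $\rho'_n(T_\bom)=z\rho'_{n-1}(u)=0$. We conclude by Proposition \ref{prop-gen}(a).
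\end{proof}

The question of \cite{ChPo} concerns a single algebra $\Y_n$. Here is its answer.

\begin{cor}\label{cor-question}
Let $n\geq1$. Consider the traces $\rho:\Y_n\to M$ such that $\rho(g_{k-1}u)=z\,\rho(u)$ for $2\leq k\leq n$ and $u\in\Y_{k-1}$. Such a trace is determined by its values on the $T_\bom$ with $\bom\in\Omega_n$ short, and these values can be chosen arbitrarily. For $\Y(d,m,n)$ with $m<\infty$ and $M=R$, these traces form a free module of rank $\binom{dm+n-1}{n}$.
\end{cor}
\begin{proof}
By restriction, these traces are the same as the Markov traces $(\rho_k)$ of height $n$ in which each $\rho_k$ extends $\rho_{k-1}$. For $u\in\Y_{k-1}$, we have $\Theta_k(u)=x(1)\Theta_{k-1}(u)$. So the condition on the corresponding $L$ is that $L(x(1)H)=L(H)$ for all $H\in P_{[1,n-1]}$. Every linear map on $S^n(V)$ has exactly one extension with this property, given by $L(H)=L(x(1)^{n-k}H)$ for $H\in S^k(V)$. For $\Y(d,m,n)$, the rank of $V$ is $dm$.
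\end{proof}

\subsection{Weights}
Consider $\Y(d,m,n)$ with $m<\infty$, over the field $\C(q,Q_1,\dots,Q_m)$. We recall three facts from \cite[Sections 3, 4 and 7]{ChPo}. First, the irreducible characters $\chi_\blambda$ are indexed by the $d$-tuples $\blambda$ of $m$-partitions of total size $n$. Second, each node $\theta$ of $\blambda$ carries a $d$-th root of unity $\xi(\theta)$ and a content $\mathrm{c}(\theta)$, and on the basis vector of a standard tableau, $t_i$ and $X_i$ act by the values $\xi(\theta)$ and $\mathrm{c}(\theta)$ at the node containing $i$. Third, $\tau_n=\sum_\blambda\chi_\blambda/s_\blambda$, where $s_\blambda$ is $d^n$ times the product of the Ariki--Koike Schur elements of the $d$ components of $\blambda$.

\begin{cor}\label{cor-weights}
Write $f=\sum_{j=0}^m\gamma^{(j)}X^j$. The Markov trace of \cite{ChPo} with parameters $z$ and $x_{a,s}$ is
\[\sum_\blambda\frac{1}{s_\blambda}\Bigl(\prod_{\theta\in\blambda}\varphi\bigl(\xi(\theta),\mathrm{c}(\theta)\bigr)\Bigr)\chi_\blambda,\]
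where
\[\varphi(t,X)=\sum_{s=0}^{d-1}t^{-s}\Bigl(x_{0,s}-\frac1\gamma\sum_{a=1}^{m-1}x_{a,s}\sum_{j=a+1}^m\gamma^{(j)}X^{j-a}\Bigr)-\frac{d\,z\,f(X)}{(q-q^{-1})\gamma}.\]
With $x_{a,s}$ replaced by the variable $x(X^at^s)$, the same formula gives $\Theta_n$.
\end{cor}
\begin{proof}
In view of (\ref{JM}), we only have to identify $\psi$. For $0<a<m$, put $X^{a\vee}:=-\gamma^{-1}\sum_{j>a}\gamma^{(j)}X^{j-a}$, and put $X^{0\vee}:=1$. Let $0\leq a'<m$. If $a=0$ or $a'\leq a$, then $\tau_1(X^{a'}X^{a\vee})=\delta_{a,a'}$ by (\ref{tau1}). If $a'>a>0$, then $X^{a'}X^{a\vee}=\gamma^{-1}\sum_{j\leq a}\gamma^{(j)}X^{j-a+a'}$ in $\Y_1$, and $\tau_1$ vanishes on it. So the $t^{-s}X^{a\vee}$ form the basis dual to the $X^at^s$.
\end{proof}

For $d=1$, product formulas for the weights were obtained by Orellana \cite{Or} when $m=2$, and by Geck, Iancu and Malle \cite{GIM} in general.

\section{Two-sided Markov traces and invariants for framed links}\label{sec-inv}

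\subsection{Two-sided Markov traces}
Let $z'\in R$. A Markov trace $(\rho_n)$ of infinite height is \emph{two-sided} if moreover $\rho_{n+1}(ug_n^{-1})=z'\rho_n(u)$ for all $n\geq1$ and $u\in\Y_n$. Let $\mathfrak{J}$ be the ideal of $P$ generated by the elements
\[\mathsf{e}(v):=(z-z')\,x(v)-c\sum_bx(vb)\,x(b^\vee),\qquad v\in\Y_1.\]

\begin{thm}\label{thm-two}
The Markov trace $(L\circ\Theta_n)_n$ is two-sided if and only if $L(\mathfrak{J})=0$.
\end{thm}
\begin{proof}
For $u\in\Y_n$, the relation $g_n^{-1}=g_n-c\Delta_n$ and (\ref{rules}) give
\[D_n(u):=\Theta_{n+1}(ug_n^{-1})-z'\Theta_n(u)=(z-z')\Theta_n(u)-c\sum_b\Theta_n(ub_n)\,x(b^\vee).\]
We must show that the $D_n(u)$ span $\mathfrak{J}$ over $R$. For $u,u'\in\Y_{n-1}$, we have $ugu'b_n=ub_{n-1}gu'$, and so
\[D_n(ugu')=z\,D_{n-1}(u'u),\qquad D_n(u\tv_n)=\mathsf{e}(v)\,\Theta_{n-1}(u).\]
By Lemma \ref{lem-I}(c) and induction, $D_n(\Y_n)\subset\mathfrak{J}$. The second formula gives all of $\mathfrak{J}$, because the $\Theta_{n-1}(u)$ with $n\geq1$ span $P$.
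\end{proof}

For Yokonuma--Hecke algebras, the quotient by $\mathfrak{J}$ can be made explicit. Let $R$ be a $\C$-algebra, $A=R[t]/(t^d-1)$ with $\varepsilon$ as in Example \ref{ex-Y}, and $c\in R^\times$. Let $\pi^{(1)},\dots,\pi^{(d)}$ be the primitive idempotents of $\C[t]/(t^d-1)$. The elements $y_{a,i}:=x(\pi^{(i)}X^a)$, with $a\in E_m$ and $1\leq i\leq d$, are variables for $P$.

\begin{cor}\label{cor-two}
In this setting, $P_{[1,\infty]}/\mathfrak{J}$ has as a basis the products $\prod_{i\in S}H^{(i)}$, where $S$ is a non-empty subset of $\{1,\dots,d\}$ and each $H^{(i)}$ is either $y_{0,i}$ or a non-constant monomial in the $y_{a,i}$ with $a\neq0$. The two-sided Markov traces correspond bijectively to the assignments of values to these products.
\end{cor}
\begin{proof}
The basis dual to $(\pi^{(i)})$ is $(d\pi^{(i)})$. With $\delta:=(z-z')/(cd)$, we get $\mathsf{e}(\pi^{(i)}X^a)=cd\,y_{a,i}(\delta-y_{0,i})$. So $P/\mathfrak{J}$ is a tensor product over $i$, and we consider one factor, dropping the index $i$. Then $\mathfrak{J}=(y_0-\delta)P_{[1,\infty]}$ and
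\[P=R[y_a\mid a\neq0]\oplus(y_0-\delta)P=R[y_a\mid a\neq0]\oplus R\,(y_0-\delta)\oplus\mathfrak{J}.\]
The factor therefore has a basis consisting of $1$, $y_0$ and the non-constant monomials in the other variables. It remains to take the tensor product and to leave out $1$.
\end{proof}

For $m=1$, we recover the $2^d-1$ basic traces of \cite{JaPo}. For general $m$, the corollary describes the spaces whose determination is left open in \cite[Section 4]{Po}. The generators used there are $u$ times ours, where $u$ is an invertible parameter, and the conditions there correspond to $(z,z')=(u^{-1},u)$.

\subsection{Invariants and the affine E-condition}
Take $\Y_n=\Y(d,m,n)$. By \cite[Section 6]{ChPo}, every $(\Z/d\Z)$-framed link in the solid torus is the closure of a framed affine braid, and two closures are isotopic exactly when the braids are related by conjugations and by moves $\alpha\leftrightarrow\alpha\sigma_n^{\pm1}$. Braids map to $\Y_n$ by $\sigma_0\mapsto X_1$, $\sigma_i\mapsto g_i$ and $t_j\mapsto t_j$, and their images span $\Y_n$.

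Let $z,\lambda\in R^\times$ and $z'=z\lambda^2$. For a braid $\alpha$ on $n$ strands, let $\epsilon(\alpha)$ be its exponent sum in $\sigma_1,\dots,\sigma_{n-1}$. By Theorem \ref{thm-two}, the class of
\[(z\lambda)^{1-n}\lambda^{\epsilon(\alpha)}\,\Theta_n(\alpha)\]
modulo $\mathfrak{J}$ is an invariant of the closure of $\alpha$. Conversely, let $(\rho_n)$ be any family of linear maps for which $(z\lambda)^{1-n}\lambda^{\epsilon(\alpha)}\rho_n(\alpha)$ is an invariant. Then $(\rho_n)$ is a two-sided Markov trace, so this invariant is a linear image of the previous one.

\begin{rem}{\rm
The map $\Gamma_m$ of \cite{ChPo} is obtained in this way from the trace of Remark \ref{rem-CP}, with $z'=z-(q-q^{-1})E$ and $E=\frac1d\sum_sx_{0,s}x_{0,-s}$. The evaluation sends $\mathsf{e}(X^at^{s'})$ to
\[(q-q^{-1})\Bigl(E\,x_{a,s'}-\frac1d\sum_{s=0}^{d-1}x_{a,s'+s}\,x_{0,-s}\Bigr).\]
The vanishing of all the brackets is the affine E-system, which is shown there to be equivalent to the affine E-condition. As $q-q^{-1}$ is not a zero divisor, this condition is necessary for $\Gamma_m$ to be an invariant. This point was left undecided in \cite{ChPo}.
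\hfill$\triangle$}\end{rem}

\section{The cocentre and the centre of $\Y_n$}\label{sec-centre}

We now drop the Markov condition. By (\ref{JM}), the Markov traces come from symmetric polynomials of degree at most $m$ in each variable. We show that all other traces come from the higher degrees.

\begin{thm}\label{thm-centre}\
\begin{enumerate}[(a)]
\item For all $m\in\Z_{>0}\cup\{\infty\}$ and $c\in R$, the classes of the $T_\bom$, $\bom\in\Omega_n$, form a basis of $C(\Y_n)$.
\item If $m<\infty$ and $c$ is invertible, every trace $\Y_n\to R$ has the form $h\mapsto\tau_n(hF)$ with $F\in\Sym_n$. Equivalently, $Z(\Y_n)=\Sym_n$.
\end{enumerate}
\end{thm}

The proof occupies the rest of the paper. We first show that polynomials of small degree satisfy no relation in $\Y_n$ when $n$ is large. Comparing this with Proposition \ref{prop-gen} shows that certain square matrices are invertible. These matrices do not depend on $n$, and so they give the result for every $n$. Until Subsection \ref{subsec-end}, we assume that $R$ is a field, $m<\infty$ and $c\neq0$.

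\subsection{Quasi-symmetric functions}
Choose a basis $\zeta^{(0)}=1,\zeta^{(1)},\zeta^{(2)},\dots$ of $Z(A)$, and elements $\beta^{(i)}\in A$ with $\varepsilon(\beta^{(i)}\zeta^{(j)})=\delta_{i,j}$. The $\beta^{(i)}$ lift a basis of $C(A)$. Set $A^\circ:=\{a\in A\mid\varepsilon(\beta^{(0)}a)=0\}$, so that $A=R\oplus A^\circ$.

The space of \emph{letters} is $A^\circ\oplus XA[X]$. We give degree $1$ to $A^\circ$, and degree $2k$ to $AX^k$ for $k\geq1$. Let $\cQ$ be the direct sum of the tensor powers of this space. It is graded and spanned by words, and the empty word is written $1$. Let $\cQ'\subset\cQ$ be spanned by the words with all letters in $XA[X]$. By $\deg$ we mean the highest degree of a non-zero component, with $\deg0=-\infty$. For $n\geq0$, we define a linear map $G\mapsto G[n]$ from $\cQ$ to $\Y_n$ by
\[(y^{(1)}|\cdots|y^{(r)})[n]:=\sum_{1\leq i_1<\dots<i_r\leq n}y^{(1)}_{i_1}\cdots y^{(r)}_{i_r}.\]

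For words $G'\in\cQ'$ and $G\in\cQ$, let $G'G$ be their quasi-shuffle product. This is the sum over all ways of interleaving the two words, where a letter $y'$ of $G'$ and a letter $y$ of $G$ may share a place and are then replaced by $y'y\in XA[X]$. Extending bilinearly, we have
\[(G'G)[n]=G'[n]\,G[n],\qquad\deg(G'G)\leq\deg G'+\deg G.\]

To keep track of the last strand, we use $\cS:=\cQ\otimes A[X]$, graded by $\deg(G\otimes aX^k)=\deg G+2k$ for $0\neq a\in A$ and $k\geq0$. It is an $A[X]$-bimodule through the second factor. For $n\geq1$, we set $(G\otimes y)[n]:=G[n-1]\,y_n$. We define $\partial,\iota:\cQ\to\cS$ and $\mu:\cS\to\cS$ by $\partial1:=0$ and
\[\partial(y^{(1)}|\cdots|y^{(r)}):=(y^{(1)}|\cdots|y^{(r-1)})\otimes y^{(r)},\qquad\iota G:=G\otimes1+\partial G,\qquad\mu(G\otimes y):=y\cdot\iota G.\]
Then $(\iota G)[n]=G[n]$ and $\mu(G\otimes y)[n]=y_n\,G[n]$ for $n\geq 1$. None of these maps raises the degree. The map $\mu$ is injective, since $\mu-\mathrm{id}$ shortens the words in the first factor.

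\begin{lem}\label{lem-BK}
There is a linear map $B:A[X]\to\cQ'$ such that $\tr_n(y_n)=B(y)[n-1]$ for all $n\geq1$, and
\begin{equation}\label{degB}
B(aX^k)=\tau_1(aX^k)\quad(0\leq k\leq m),\qquad\deg B(aX^k)\leq2(k-m)\quad(k\geq1).
\end{equation}
Define $\sB:\cS\to\cQ$ and $\sK:\cS\to\cS$ by
\begin{equation}\label{defK}
\sB(G\otimes y):=B(y)G,\qquad\sK(G\otimes aX^k):=c\,\mu\Bigl(\sum_{j=m}^k\sum_bB(b^\vee aX^j)G\otimes bX^{k-j}\Bigr).
\end{equation}
Then, for $S\in\cS$, we have $\deg\sK S\leq\deg S-2m$ and
\begin{equation}\label{BK}
\tr_n(S[n])=(\sB S)[n-1]\quad(n\geq1),\qquad\tr_n(g_{n-1}S[n])=(\sK S)[n-1]\quad(n\geq2).
\end{equation}
\end{lem}
\begin{proof}
Suppose that $B$ has been constructed on the polynomials of degree less than $k$ in $X$. Then the assertions on $\sB$ and $\sK$ hold for those $S$ whose second factor has degree less than $k$ in $X$. For $\sB$, this is the bimodule property of $\tr_n$. For $\sK$, apply $\tr_n$ to (\ref{R1}): the first term and the terms with $j<m$ vanish by Lemma \ref{lem-tr}(a). The degree bound follows from (\ref{degB}).

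It remains to construct $B(aX^k)$ by induction on $k$. For $k\leq m$, we use Lemma \ref{lem-tr}(b) and (\ref{tau1}). For $k>m$, apply $\tr_n$ to (\ref{R2}) and use Lemma \ref{lem-tr}(c). For $n\geq2$, this gives
\[\tr_n\bigl((aX^k)_n\bigr)=\tr_{n-1}\bigl((aX^k)_{n-1}\bigr)+S[n-1],\qquad S:=c\sum_{j=1}^k\sum_bX\cdot\sK(1\otimes b^\vee aX^{j-1})\cdot bX^{k-j}.\]
The element $S$ lies in $\cQ'\otimes XA[X]$, and its degree is at most $2+2(j-1-m)+2(k-j)=2(k-m)$. Appending the second factor as a last letter, we obtain $G\in\cQ'$ of the same degree, with $\partial G=S$ and $G[0]=0$. As $G[n-1]=G[n-2]+S[n-1]$, we can take $B(aX^k):=\tau_1(aX^k)+G$.
\end{proof}

These recursions are algebraic counterparts of the curl and bubble slide relations of \cite{BSW}.

\begin{prop}\label{prop-inj}
Let $0\neq G\in\cQ$ and $n\geq\deg G$. Then $G[n]\neq0$ in $\Y_n$.
\end{prop}
\begin{proof}
We use induction on $n$, and we prove at the same time that $S[n]\neq0$ if $0\neq S\in\cS$ and $n>\deg S$. Both statements are clear for $n=0$. Let $n\geq1$, and let $0\neq S\in\cS$ with $\deg S\leq n$. Write
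\[S=\sum_{j=0}^kS^{(j)}\cdot X^j,\qquad S^{(j)}\in\cQ\otimes A,\qquad S^{(k)}\neq0.\]
For $a\in A$, let $\varepsilon_a:\cQ\otimes A\to\cQ$ send $G\otimes a'$ to $\varepsilon(aa')G$. Every linear form on $A$ is $a'\mapsto\varepsilon(aa')$ for some $a$. In each case below, (\ref{BK}) and the induction hypothesis show that $S[n]\neq0$.

\smallskip
\noindent\underline{Case $k\geq m$.} Here $n\geq2$. By (\ref{defK}) and (\ref{tau1}), we have $\sK S=c\,\mu(S')$, where the coefficient of $X^{k-m}$ in $S'$ is $-S^{(k)}\cdot\gamma\neq0$. Hence $\sK S\neq0$, and $\deg\sK S\leq n-2$.

\smallskip
\noindent\underline{Case $0<k<m$.} By (\ref{degB}) and (\ref{tau1}), we have $\sB(aX^{m-k}\cdot S)=-\varepsilon_{a\gamma}(S^{(k)})$. This is non-zero for a suitable $a$, and its degree is at most $n-2k$.

\smallskip
\noindent\underline{Case $k=0$ and $\deg S<n$.} The element $\sB(a\cdot S)=\varepsilon_a(S)$ is non-zero for a suitable $a$, and its degree is at most $n-1$.

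\smallskip
This proves the statement about $\cS$. Now let $G\in\cQ$ with $\deg G\leq n$. We may assume that $G$ is not a scalar, so that $\partial G\neq0$. Put $S:=\iota G$. If $k>0$, one of the first two cases applies. If $k=0$, then $\partial G\in\cQ\otimes A^\circ$. We can then choose $a$ with $\varepsilon(a)=0$ and $\varepsilon_a(\partial G)\neq0$. The element $\sB(a\cdot S)=\varepsilon_a(\partial G)$ has degree at most $n-1$, because a letter of degree $1$ has been removed. So $G[n]=S[n]\neq0$ in this case too.
\end{proof}

\subsection{Pairing cycles with symmetric polynomials}
We take the colours $\beta^{(i)}X^e$ with $e\in E_m$, and we call the type $o:=(1,\beta^{(0)})$ \emph{trivial}. To every other type $\omega=(k,\beta^{(i)}X^e)$ we attach the letter
\[\ell(\omega):=\zeta^{(i)}X^{(k-1)m}\quad\text{if }e=0,\qquad\ell(\omega):=\zeta^{(i)}X^{km-e}\quad\text{if }e>0.\]
These letters are linearly independent. The \emph{weight} of $\omega$ is $\wt\,\omega:=\deg\ell(\omega)$, and $\wt\,o:=0$. The weight of a sequence of types is the sum of the weights of its entries. A non-trivial type has length at most its weight.

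We order the types by increasing weight, breaking ties arbitrarily. This order satisfies the conditions of Section \ref{sec-gen} and of Proposition \ref{prop-gen}(b), and $o$ is the smallest type.

\begin{lem}\label{lem-O}
For $\omega=(k,\beta^{(i)}X^e)$ and $G\in\cQ$, set $\sO_\omega G:=\sB\bigl(\beta^{(i)}X^e\cdot\sK^{k-1}\iota G\bigr)$. Then $\deg\sO_\omega G\leq\deg G-\wt\,\omega$, and
\begin{equation}\label{closing}
\tau_{p+k}\bigl(u\,T'_p(\omega)\,G[p+k]\bigr)=\tau_p\bigl(u\,(\sO_\omega G)[p]\bigr)\qquad\text{for }p\geq0,\ u\in\Y_p.
\end{equation}
Moreover, $\sO_o1=1$.
\end{lem}
\begin{proof}
To get (\ref{closing}), apply $\tr_{p+k},\dots,\tr_{p+1}$ in turn and use (\ref{BK}). We have $\sO_o1=\varepsilon(\beta^{(0)})=1$.

The map $\sK^{k-1}\iota$ lowers the degree by at least $2(k-1)m$. By (\ref{degB}), the map $S\mapsto\sB(\beta^{(i)}X^e\cdot S)$ lowers it by at least $2(m-e)$ if $e>0$, and does not raise it if $e=0$. This proves the bound except for $\omega=(1,\beta^{(i)})$ with $i>0$, which has weight $1$. In that case, the term $G\otimes1$ of $\iota G$ contributes $\varepsilon(\beta^{(i)})G=0$. In the contribution of $\partial G$, a word whose last letter is in $A^\circ$ loses that letter, and a word whose last letter is in $XA[X]$ loses at least $2m$ in degree.
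\end{proof}

\begin{prop}\label{prop-rank}
For every $n$, the linear forms $F\mapsto\tau_n(T'_\bom F)$ on $\Sym_n$, with $\bom\in\Omega_n$, are linearly independent.
\end{prop}
\begin{proof}
Let $\mathcal{M}$ be the set of finite weakly increasing sequences of non-trivial types. It has finitely many elements of each weight. For $\bnu\in\mathcal{M}$, let $G_\bnu\in\cQ$ be the sum of the distinct rearrangements of the word formed by the letters of its entries. The $G_\bnu$ are linearly independent, $G_\bnu$ has degree $\wt\,\bnu$, and $G_\bnu[n]\in\Sym_n$ for all $n$.

For $\bnu'=(\omega_1,\dots,\omega_r)$ and $\bnu$ in $\mathcal{M}$, both of weight $D$, Lemma \ref{lem-O} shows that
\[\mathsf{N}_D(\bnu',\bnu):=\sO_{\omega_1}\cdots\sO_{\omega_r}G_\bnu\]
is a scalar. This defines a square matrix $\mathsf{N}_D$, which does not involve $n$.

For $\bom\in\Omega_n$, let $\bom^\circ\in\mathcal{M}$ be obtained by deleting the trivial entries, which all stand at the beginning. The map $\bom\mapsto\bom^\circ$ is injective on $\Omega_n$. Applying Lemma \ref{lem-O} to the entries of $\bom$ from right to left, we find
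\begin{equation}\label{triangular}
\tau_n\bigl(T'_\bom\,G_\bnu[n]\bigr)=\begin{cases}0&\text{if }\wt\,\bom>\wt\,\bnu,\\ \mathsf{N}_D(\bom^\circ,\bnu)&\text{if }\wt\,\bom=\wt\,\bnu=D.\end{cases}
\end{equation}

We claim that $\mathsf{N}_D$ is invertible. To see this, we work in $\Y_D$. The total length of an element of $\mathcal{M}$ is at most its weight. So $\bom\mapsto\bom^\circ$ is a bijection between the elements of weight at most $D$ in $\Omega_D$ and those in $\mathcal{M}$. The matrix
\[\Bigl(\tau_D\bigl(T'_\bom\,G_\bnu[D]\bigr)\Bigr)_{\wt\,\bom\leq D,\ \wt\,\bnu\leq D}\]
is therefore square. Take a vector in its kernel, and let $G$ be the corresponding combination of the $G_\bnu$. As $G[D]$ is central, $h\mapsto\tau_D(h\,G[D])$ is a trace. It vanishes on the $T'_\bom$ of weight at most $D$ by assumption, and on the others by (\ref{triangular}). By Proposition \ref{prop-gen}(b) it is zero, so $G[D]=0$ by the non-degeneracy of $\tau_D$. Proposition \ref{prop-inj} now gives $G=0$. The matrix is thus invertible. By (\ref{triangular}), it is block triangular and $\mathsf{N}_D$ is one of its diagonal blocks. This proves the claim.

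Now let $n$ be arbitrary, and suppose that $\sum_{\bom\in\Omega_n}r_\bom\,\tau_n(T'_\bom F)=0$ for all $F\in\Sym_n$, where the $r_\bom$ are not all zero. Let $D$ be the least weight of an $\bom$ with $r_\bom\neq0$. Taking $F=G_\bnu[n]$ with $\wt\,\bnu=D$, we obtain from (\ref{triangular}) a non-trivial relation between distinct rows of $\mathsf{N}_D$. This contradicts the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm-centre}}\label{subsec-end}
We return to an arbitrary ring $R$, and to an arbitrary choice of colours and order as in Section \ref{sec-gen}.

Suppose first that $m<\infty$ and $c\in R^\times$. The cardinality of $\Omega_n$ depends only on $n$ and on the rank of $V$. Consider
\[\Psi:\Sym_n\to R^{\Omega_n},\qquad F\mapsto\bigl(\tau_n(T_\bom F)\bigr)_\bom.\]
Let $K$ be the quotient of $R$ by a maximal ideal. A basis of $Z(A)$ reduces to a basis of $Z(K\otimes A)$. Taking orbit sums, we see that the image of $\Sym_n$ spans the corresponding subalgebra of $K\otimes\Y_n$. By Proposition \ref{prop-rank}, the traces $h\mapsto\tau_n(hF)$ on $K\otimes\Y_n$ thus span a space of dimension at least $|\Omega_n|$. By Proposition \ref{prop-gen}(a), they are determined by their values on the $T_\bom$. So $\Psi$ is surjective modulo every maximal ideal. Its cokernel is finitely generated, and hence $\Psi$ is surjective.

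It follows that there are traces $h\mapsto\tau_n(hF)$, with $F\in\Sym_n$, taking any prescribed values on the $T_\bom$. Therefore the $T_\bom$ are linearly independent in $C(\Y_n)$, and every trace has this form. Central elements correspond bijectively to traces through $\tau_n$, so $Z(\Y_n)=\Sym_n$. This proves (b), and it proves (a) in this case.

Next let $m<\infty$ and let $c$ be arbitrary. Replace $c$ by an indeterminate $\mathbf{c}$. Over $R[\mathbf{c}]$, the $T_\bom$ span the cocentre, and they are independent because they are so over $R[\mathbf{c}^{\pm1}]$. The cocentre commutes with base change, so we may specialise $\mathbf{c}$ to $c$.

Finally let $m=\infty$. We pass to a cyclotomic quotient, as in the proof of the basis theorem of \cite{ChPo}. A linear relation between the $T_\bom$ in $C(\Y_n)$ involves only colours $\beta X^e$ with $|e|\leq l$, for some $l$. These elements form a set of colours for the quotient with $f=X^{2l+1}-1$, and we give its types the induced order. By the case of finite $m$, the relation is trivial. \qed

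\begin{rem}{\rm
Some assumption on $c$ is needed in Theorem \ref{thm-centre}(b). For $A=R$, $f=X-1$ and $c=0$, the algebra $\Y_n$ is the group algebra of $\mathfrak{S}_n$, and all the $X_i$ are equal to $1$.
\hfill$\triangle$}\end{rem}

\end{document}
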